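# Existence and local uniqueness for the ∞(x)-eigenvalue problem: elementary proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franzina and Lindqvist proved that first eigenfunctions for the exponents $jp(x)$ converge, along subsequences, to solutions of an $\infty(x)$-eigenvalue equation. They also stated a comparison theorem and deduced local uniqueness from it. We give short, self-contained proofs. Our comparison argument uses only calculus and the definition of a viscosity solution. It needs neither the theorem on sums nor a Lipschitz bound. We show that the comparison theorem is false without a size restriction that its original proof uses tacitly, and we prove it under a weaker restriction.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $R=\max_{\overline\Omega}\delta$. Let $p\in C^1(\Omega)\cap W^{1,\infty}(\Omega)$ satisfy $1<p^-\le p\le p^+<\infty$. Put
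$$
b=\nabla\ln p,\qquad T(x,\xi)=|\xi|^2\ln|\xi|\;\xi\cdot b(x),\qquad L\phi=\Delta_\infty\phi+T(x,\nabla\phi),
$$
where $T(x,0)=0$ and $\Delta_\infty\phi=D^2\phi\,\nabla\phi\cdot\nabla\phi$. For $\Lambda>0$ consider
$$
\max\{\Lambda u-|\nabla u|,\ Lu\}=0. \tag{E}
$$
For positive $u$, the first entry may equivalently be written $\Lambda-|\nabla u|/u$.

A $C^2$ function $\phi$ *touches $u$ from above* (*below*) at $x$ if $u-\phi$ has a local maximum (minimum) there. A continuous $u$ is a viscosity *subsolution* if $\max\{\Lambda u-|\nabla\phi|,L\phi\}\ge0$ wherever $\phi$ touches $u$ from above. It is a *supersolution* if this expression is $\le0$ wherever $\phi$ touches from below. A *solution* is both.

For $j\in\mathbb N$, write $P=jp(x)$ and
$$
\|f\|_{(j)}=\inf\Big\{\gamma>0:\int_\Omega\Big|\frac f\gamma\Big|^{P}\frac{dx}{P}\le1\Big\},\qquad
\Lambda_j=\inf_{0\ne f\in W_0^{1,P}(\Omega)}\frac{\|\nabla f\|_{(j)}}{\|f\|_{(j)}}.
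$$
The minimizers are the *first eigenfunctions*.

### Previous results

The constant-exponent theory is due to Juutinen, Lindqvist and Manfredi [JLM]. Lindqvist and Lukkari [LL] proved comparison for $Lu=0$. Franzina and Lindqvist [FL] state two main results about (E). All references to their paper are to the arXiv version.

* **Existence** [FL, Proposition 2 and Theorem 3]. One has $\Lambda_j\to1/R$. If $u$ is a limit of normalized nonnegative first eigenfunctions, then $u/\|\nabla u\|_\infty$ solves (E) with $\Lambda=1/R$.

* **Comparison and local uniqueness** [FL, Theorem 4 and Corollary 1]. Let $u>0$ be a subsolution and $v\ge m>0$ a supersolution. Suppose both are continuous up to the boundary, one belongs to $W^{1,\infty}$, and
$$
3\,(v/m)^2|b|\le\Lambda. \tag{1}
$$
The assertion is that $u\le v$ on the boundary implies $u\le v$ inside. Consequently, an eigenfunction cannot be perturbed in a sufficiently small interior subdomain.

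The second result is the demanding one. Its proof passes to $\ln u$, constructs a strict supersolution, applies the theorem on sums [CIL], and controls the errors with the Lipschitz bound. The theorem on sums in turn rests on Aleksandrov's theorem and Jensen's lemma. I know of no other proof for (E). Armstrong and Smart [AS] avoid this machinery for $\Delta_\infty u=0$, an equation with neither the term $T$ nor the gradient constraint.

### Results of this paper

**The comparison theorem is false as printed**, as Example 1 shows. Its proof takes $A=1+\sup\ln(u/v)$ in a lemma that requires $A<2$, and so tacitly assumes $u<e\,v$. Some such assumption is necessary. We prove the following.

**Theorem 1 (comparison).** *Let $D\subset\Omega$ be open. Let $u,v\in C(\overline D)$ be a subsolution and a supersolution of* (E) *in $D$, with $v\ge m>0$. Suppose that, for some $\alpha>1$ and $\sigma\ge0$,*
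$$
u\le e^\sigma v,\qquad \Big(\sigma+1+\frac1\alpha\Big)\Big(\frac vm\Big)^\alpha|b|\le(\alpha-1)\Lambda\qquad\text{in }D. \tag{2}
$$
*If $u\le v$ on $\partial D$, then $u\le v$ in $D$.*

For $\alpha=2$ and $\sigma=3/2$, the second inequality is exactly (1), and the first is weaker than $u<e\,v$. Theorem 1 therefore covers every case that the original proof covers. It needs no Lipschitz assumption and no sign condition on $u$.

**Corollary 2 (local uniqueness).** *Let $v$ be a positive solution of* (E) *in $\Omega$, let $x_0\in\Omega$, and let $M<\infty$. There is a ball $B\Subset\Omega$ centred at $x_0$ with the following property. If $D\subset B$ is open and $u\in C(\overline D)$ is a solution with $0<u\le M$ and $u=v$ on $\partial D$, then $u=v$ in $D$.*

Eigenfunctions normalized as in [FL] vanish on $\partial\Omega$ and have $\|\nabla u\|_\infty=1$, so they are bounded by $M=R$. Local uniqueness thus holds for them unconditionally. Condition (1) alone cannot give this at a point where $3|b|>\Lambda$, since $v/m\ge1$ on every subdomain.

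**Theorem 3 (existence).** *One has $\Lambda_j\to1/R$. Let $u_j\ge0$ be first eigenfunctions with $\|\nabla u_j\|_{(j)}=1$. Every subsequence has a uniformly convergent subsequence. Every limit $u$ vanishes on $\partial\Omega$, has $\|\nabla u\|_\infty=1$, and solves* (E) *with $\Lambda=1/R$. Moreover, $u>0$ in $\Omega$.*

In the existence theorem of [FL], the normalized eigenfunctions are our $\Lambda_ju_j$, so Theorem 3 contains that theorem in full. Positivity of the limit was left open there; see also [ABE].

### What is simpler

The comparison proof has three simplifications.

1. An elementary lemma, proved with two quadratic polynomials, replaces the theorem on sums.
2. We work with $u$ itself and let a function of $v$ touch it exactly. The logarithmic equation and its zeroth-order error term never appear.
3. We keep a gain of order $|\xi|^4$ against an error of order $|\xi|^3\ln|\xi|$. This makes an upper gradient bound unnecessary.

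The existence proof shortens the standard argument by passing directly from the weak equation to the limit equation. It uses no viscosity solutions or elliptic regularity theory at finite $j$, and one computation handles both subsolutions and supersolutions.

Several ingredients are borrowed. Up to rescaling, the function $G$ in Section 3 is the approximation of the identity used in [JLM, LL, FL], written without logarithms. Doubling of variables is standard [CIL]. The idea that $\Delta_\infty$ needs only one-dimensional information is inspired by [AS]. Positivity is proved by Hopf's barrier method; compare [LOT] for equations with non-Lipschitz gradient terms.

## 2. A two-point lemma

**Lemma 4.** *Let $u,w,F,H$ be continuous and $j>0$. Suppose that $u(x)-w(y)-\frac j2|x-y|^2$ has a local maximum at $(\bar x,\bar y)$ and that $\xi=j(\bar x-\bar y)\ne0$. Assume:*

* *$\Delta_\infty\phi(x)\ge F(x,\nabla\phi(x))$ whenever $\phi$ touches $u$ from above at $x$ and $(x,\nabla\phi(x))$ is sufficiently close to $(\bar x,\xi)$;*
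* *$\Delta_\infty\phi(y)\le H(y,\nabla\phi(y))$ whenever $\phi$ touches $w$ from below at $y$ and $(y,\nabla\phi(y))$ is sufficiently close to $(\bar y,\xi)$.*

*Then $F(\bar x,\xi)\le H(\bar y,\xi)$.*

*Proof.* Otherwise, choose $a_\pm$ with
$$
H(\bar y,\xi)<a_-|\xi|^2<a_+|\xi|^2<F(\bar x,\xi).
$$
Use orthonormal coordinates $z=(z_1,z')$ with the first axis along $\xi$. Set
$$
\phi_\pm(z)=\xi\cdot z+\tfrac12a_\pm z_1^2\pm j|z'|^2,
$$
$$
f(z)=u(\bar x+z)-u(\bar x)-\phi_+(z),\qquad g(z)=w(\bar y)-w(\bar y+z)+\phi_-(z).
$$
Then $f(0)=g(0)=0$. For small $z,\zeta$, maximality says
$$
f(z)+g(\zeta)\le\tfrac j2|z-\zeta|^2-j|z'|^2-j|\zeta'|^2-\tfrac12a_+z_1^2+\tfrac12a_-\zeta_1^2. \tag{3}
$$
Setting either variable to zero gives
$$
f(z),\ g(z)\le\tfrac j2\big(C^2z_1^2-|z'|^2\big)
$$
for some $C>0$. Hence, for small $h>0$, both $f$ and $g$ are negative on the side of the cylinder $\{|z_1|\le h,\ |z'|\le2Ch\}$. If $z_1=\zeta_1=h$, the right side of (3) is at most $\frac12(a_--a_+)h^2<0$. So at least one of $f,g$ is negative on the whole top face.

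Suppose it is $f$. For sufficiently small $\varepsilon\in(0,h)$, the function $f+\varepsilon z_1$ is still negative on the side and the top. On the slice $z_1=-t$ it is at most $\frac j2C^2t^2-\varepsilon t$, which is negative for small $t>0$. Since it vanishes at $0$, it has a local maximum inside the cylinder.

Thus $\phi_+-\varepsilon z_1$, translated to $\bar x$, touches $u$ from above. The touching point is $\bar x+O(h)$, the gradient there is $\xi+O(h)$, and the value of $\Delta_\infty$ is $a_+|\xi|^2+O(h)$. For small $h$ this contradicts the first assumption.

If instead $g$ is negative on the top, the same argument makes $\phi_-+\varepsilon z_1$, translated to $\bar y$, touch $w$ from below. This contradicts the second assumption. ∎

## 3. Comparison and local uniqueness

### Proof of Theorem 1

Suppose that $\kappa=\max_{\overline D}(u/v)>1$. By (2), $\ln\kappa\le\sigma$.

**Step 1: touch $u$ with a function of $v$.** Put
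$$
\theta=m^\alpha(1-\kappa^{-\alpha}),\qquad G(t)=\lambda(t^\alpha-\theta)^{1/\alpha},\qquad w=G(v),
$$
where $\lambda$ is the least constant for which $u\le w$ on $\overline D$. Since
$$
(v/\kappa)^\alpha\le v^\alpha-\theta<v^\alpha,
$$
we have $\lambda>\kappa$ and therefore $w>v$. So the nonempty compact set $Z=\{u=w\}$ does not meet $\partial D$.

With $q=v^\alpha/(v^\alpha-\theta)>1$, differentiation gives
$$
G'(v)=\frac{qw}{v}>1,\qquad \frac{G''(v)}{G'(v)^2}=-\frac{(\alpha-1)(q-1)}{qw}.
$$

**Step 2: $w$ is a strict supersolution near $Z$.** Let $\psi$ touch $w$ from below at $y\in D$, and put $\xi=\nabla\psi(y)$. We may assume $\psi(y)=w(y)$. Then $\phi=G^{-1}(\psi)$ touches $v$ from below, so $|\nabla\phi|\ge\Lambda v$ and $L\phi\le0$ at $y$. By the chain rule, at $y$,
$$
\xi=G'\nabla\phi,\qquad L\psi=(G')^3L\phi+\frac{G''}{(G')^2}|\xi|^4+|\xi|^2(\ln G')\,\xi\cdot b.
$$
It follows that
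$$
|\xi|\ge\Lambda qw,\qquad L\psi\le-\mu|\xi|^4,\qquad\text{where}\quad
\mu=\frac{(\alpha-1)\Lambda(q-1)-|b|\ln(qw/v)}{\Lambda qw}. \tag{4}
$$

The function $\mu$ is continuous in $D$, and we claim that it is positive on $Z$. The inequality $s\le(1+s)(1-e^{-s})$ with $s=\alpha\ln\kappa$, together with $\theta<v^\alpha(q-1)$, gives
$$
\ln\kappa\le\Big(\sigma+\frac1\alpha\Big)\frac{\theta}{m^\alpha}<\Big(\sigma+\frac1\alpha\Big)\Big(\frac vm\Big)^\alpha(q-1).
$$
On $Z$ we have $w/v=u/v\le\kappa$. Since $\ln q\le q-1$, on $Z$ we obtain
$$
\ln\frac{qw}{v}<\Big(\sigma+1+\frac1\alpha\Big)\Big(\frac vm\Big)^\alpha(q-1).
$$
The claim now follows from (2).

**Step 3: double the variables.** Let $(x_j,y_j)$ maximize $u(x)-w(y)-\frac j2|x-y|^2$ on $\overline D\times\overline D$. The maximum is nonnegative, so
$$
\tfrac j2|x_j-y_j|^2\le u(x_j)-w(y_j).
$$
Along a subsequence, $x_j$ and $y_j$ therefore converge to the same point $x_0\in Z$. In particular, they lie in $D$ for large $j$.

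The function $-\frac j2|x_j-\cdot|^2$ touches $w$ from below at $y_j$, with gradient $\xi_j=j(x_j-y_j)$. By (4),
$$
|\xi_j|\ge\Lambda(qw)(y_j)\ge\Lambda m.
$$
Since $(qw)(x_0)>u(x_0)$, we also have $|\xi_j|>\Lambda u(x_j)$ for large $j$. The subsolution property then forces $L\phi(x)\ge0$ whenever $\phi$ touches $u$ from above at $x$ with $(x,\nabla\phi(x))$ near $(x_j,\xi_j)$.

Apply Lemma 4 with $F=-T$ and $H(y,\xi)=-T(y,\xi)-\mu(y)|\xi|^4$. It gives
$$
\mu(y_j)\le\frac{T(x_j,\xi_j)-T(y_j,\xi_j)}{|\xi_j|^4}
\le\Big(\sup_{s\ge\Lambda m}\frac{|\ln s|}{s}\Big)\,|b(x_j)-b(y_j)|\longrightarrow0.
$$
This contradicts $\mu(x_0)>0$. ∎

### Proof of Corollary 2

Fix a ball $B_0\Subset\Omega$ centred at $x_0$. Choose $\sigma\ge1$ with $M\le e^\sigma v$ on $B_0$, and then $\alpha>1$ with
$$
2(\sigma+2)\sup_{B_0}|b|\le(\alpha-1)\Lambda.
$$
Choose a concentric ball $B\subset B_0$ so small that $(v/m)^\alpha\le2$ on $B$, where $m=\min_{\overline B}v$. Theorem 1 gives $u\le v$ in $D$.

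A positive supersolution has no interior local minimum, as a constant test function shows. Hence $m\le u\le v\le2m\le e^\sigma u$. Theorem 1 now applies with $u$ and $v$ exchanged, and gives $v\le u$. ∎

## 4. Existence: proof of Theorem 3

**Step 1: compactness and the eigenvalue.** For $r\ge1$ and $j\ge\max\{r,|\Omega|\}$,
$$
(|\Omega|+r)^{-1/r}\|f\|_{L^r}\le\|f\|_{(j)}\le\|f\|_\infty. \tag{5}
$$
The left inequality follows from Young's inequality $t^r\le1+rt^P/P$. The right one follows from $\int_\Omega dx/P\le1$. Letting $j\to\infty$ and then $r\to\infty$, we see that $\|f_j\|_{(j)}\to\|f\|_\infty$ whenever $f_j\to f$ in $C(\overline\Omega)$.

Fix $r>n$. By (5) and the theorems of Morrey and Arzelà–Ascoli, the sets $\{f\in W_0^{1,P}:\|\nabla f\|_{(j)}\le1\}$ lie, for large $j$, in one compact subset of $C(\overline\Omega)$. Their elements vanish on $\partial\Omega$. Thus minimizers exist by the direct method, and their absolute values are also minimizers. Every subsequence of $(u_j)$ has a uniformly convergent subsequence.

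From now on we work along a subsequence with $u_j\to u$ uniformly. By (5) and weak lower semicontinuity, $\|\nabla u\|_{L^r}\le(|\Omega|+r)^{1/r}$ for every $r>n$. Hence $\|\nabla u\|_\infty\le1$. Also $u\le\|\nabla u\|_\infty\delta$, because $u=0$ on $\partial\Omega$. Using $\delta$ as a competitor gives
$$
1/\Lambda_j=\|u_j\|_{(j)}\ge\frac{\|\delta\|_{(j)}}{\|\nabla\delta\|_{(j)}}\ge\|\delta\|_{(j)}.
$$
In the limit,
$$
R\le\lim 1/\Lambda_j=\|u\|_\infty\le R\|\nabla u\|_\infty\le R.
$$
So $\|\nabla u\|_\infty=1$. Since the initial subsequence was arbitrary, the full sequence $\Lambda_j$ tends to $\Lambda=1/R$.

**Step 2: the weak equation.** The function $u_j$ maximizes $\int|\Lambda_jf|^P/P$ subject to $\int|\nabla f|^P/P=1$, and the maximum is $1$. The Lagrange multiplier rule gives
$$
\int_\Omega|\nabla u_j|^{P-2}\nabla u_j\cdot\nabla\eta=c_j\int_\Omega(\Lambda_ju_j)^{P-1}\eta
\qquad\text{for all }\eta\in W_0^{1,P}(\Omega). \tag{6}
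$$
Taking $\eta=u_j$ shows that $c_j/\Lambda_j=\int|\nabla u_j|^P\big/\int(\Lambda_ju_j)^P$. Both integrals lie in $[jp^-,jp^+]$. Hence $c_j$ stays between two positive constants.

**Step 3: the limit equation.** Let $\phi$ be $C^2$ near $x_0\in\Omega$. Put
$$
S=\max\{\Lambda u-|\nabla\phi|,\ L\phi\}(x_0),\qquad
E_j=\operatorname{div}(|\nabla\phi|^{P-2}\nabla\phi)+c_j(\Lambda_ju_j)^{P-1}.
$$
Since $\nabla P=Pb$, for large $j$ we have, uniformly near $x_0$,
$$
E_j=P|\nabla\phi|^{P-4}\big(L\phi+O(1/j)\big)+c_j(\Lambda_ju_j)^{P-1}.
$$
If $S\neq0$, then $E_j$ has the sign of $S$ on a fixed small ball $B$ about $x_0$, for all large $j$. There are three cases.

* If $L\phi(x_0)>0$, then $\nabla\phi(x_0)\ne0$. The first term is positive and the second is nonnegative.
* If $\Lambda u(x_0)>|\nabla\phi(x_0)|$, the second term is positive and dominates the first exponentially in $j$.
* If $S<0$, the first term is negative and dominates the second exponentially in $j$.

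Suppose that $\phi$ touches $u$ from below at $x_0$ and $S>0$. Subtracting $|x-x_0|^4$ makes the touching strict without changing $S$. Choose $B$ small and add a constant to $\phi$, which does not change $E_j$, so that $\phi(x_0)>u(x_0)$ and $\phi<u$ on $\partial B$. The same inequalities hold with $u_j$ in place of $u$ for large $j$.

Then $\eta=(\phi-u_j)_+\mathbf 1_B$ is nonzero and admissible in (6). Integrating by parts and using the monotonicity of $\xi\mapsto|\xi|^{P-2}\xi$, we get
$$
0<\int_BE_j\eta=-\int_{\{\eta\ne0\}}\big(|\nabla\phi|^{P-2}\nabla\phi-|\nabla u_j|^{P-2}\nabla u_j\big)\cdot(\nabla\phi-\nabla u_j)\le0,
$$
a contradiction.

If $\phi$ touches from above and $S<0$, add $|x-x_0|^4$ and a constant so that $\phi(x_0)<u(x_0)$ and $\phi>u$ on $\partial B$. The same display holds with $\eta=-(u_j-\phi)_+\mathbf 1_B$. Thus $u$ solves (E), and the existence theorem of [FL] is proved.

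**Step 4: positivity.** Suppose that $u$ has a zero in $\Omega$. Since $\Omega$ is connected and $u\not\equiv0$, there is a ball $B=B(z,\rho)\Subset\Omega$ with $u(z)>0$ and a zero of $u$ on $\partial B$. Fix $\beta>\max_{\overline B}|b|$ and set
$$
h(t)=\int_0^t\exp(-Ne^{-\beta s})\,ds\quad(t\in\mathbb R),\qquad \phi(x)=h(\rho-|x-z|),
$$
with $N>0$ so large that $h(\rho)<u(z)$.

The function $u-\phi$ is positive at $z$ and outside $\overline B$, and it vanishes somewhere on $\partial B$. It therefore attains its minimum in $\overline B\setminus\{z\}$. On that set, the identity $h''=\beta h'|\ln h'|$ gives
$$
L\phi\ge(h')^3|\ln h'|\,(\beta-|b|)>0.
$$
This contradicts the supersolution property. ∎

## 5. The size restrictions are necessary

Take $\Omega=(-1,1)$ and $\Lambda=1/R=1$. In one dimension, where $f'\ne0$,
$$
Lf=\frac{(f')^3}{p}\,\big(p\ln|f'|\big)'.
$$
Consequently, a positive continuous function $f$, smooth on each side of $0$, solves (E) provided that
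$$
p\ln|f'|\text{ is constant and }|f'|\ge f\text{ for }x\ne0,\qquad f'(0^\pm)=\mp f(0). \tag{7}
$$
Indeed, $f$ is a classical solution away from $0$. At $0$, no test function touches from below, and every test function touching from above has $|\phi'(0)|\le f(0)$.

**Example 1 (Theorem 4 of [FL] fails as stated).** For $N\ge300$, let
$$
p(x)=\frac{2N}{N-\ln(1-x^2/2)},\qquad u(x)=1-|x|,\qquad v(x)=e^{-N}\Big(1-|x|+\frac{|x|^3}{6}\Big).
$$
The exponent is smooth on $[-1,1]$, with $3/2\le p\le2$ and $|b|\le2/N$. Both $u$ and $v$ are Lipschitz, are positive in $\Omega$, and satisfy (7). For $v$, this follows from
$$
|v'|=e^{-N}(1-x^2/2)\ge v,\qquad p\ln|v'|=-2N.
$$
With $m=e^{-N}/6$ we have $m\le v\le6m$. Hence
$$
3(v/m)^2|b|\le216/N<\Lambda,
$$
so (1) holds. On the boundary, $u=0<v$. Nevertheless, $u(0)=1>e^{-N}=v(0)$.

Requiring both gradients to have supremum norm $1$ does not rescue the statement. The supersolution $\min\{v,\ u+e^{-N}/7\}$ has that normalization and satisfies (1) with $m=e^{-N}/7$, because $294/N<1$.

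In this example $u\le e^Nv$ and $(v/m)^2|b|\le72/N$. So, for $\alpha=2$, the linear growth in $\sigma$ in (2) is optimal up to a constant factor.

**Example 2 (the bound $M$ in Corollary 2 is needed).** Let $p=4/(1+x^2)$, $v=1-|x|$ and $0<\ell\le1/2$. On $[-\ell,\ell]$ put
$$
u_A(x)=1-\ell+\int_{|x|}^{\ell}e^{A(1+t^2)}\,dt.
$$
The function $A\mapsto e^{-A}u_A(0)$ equals $1$ at $A=0$. Its derivative there is $\ell^3/3-(1-\ell)<0$, and it tends to infinity as $A\to\infty$. Hence $u_A(0)=e^A$ for some $A>0$.

For this $A$, the function $u_A$ satisfies (7), agrees with $v$ at $\pm\ell$, and differs from $v$ at $0$. So, if competitors of arbitrary size are allowed, uniqueness fails on arbitrarily small intervals.
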